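\documentclass[reqno]{amsart}
\usepackage{amsthm,amsmath,amssymb}
\usepackage{hyperref}

\newcommand{\C}{{\mathbb{C}}}
\newcommand{\Z}{{\mathbb{Z}}}
\newcommand{\pat}{{\partial}}
\newcommand{\bpat}{{\bar{\partial}}}
\newcommand{\supp}{\operatorname{supp}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\newtheorem{prob}[thm]{Problem}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\title[Homotopy formulas and discrete spectrum]
{Twisted Laplacians, homotopy formulas and discrete spectrum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
H. Fan proved that the Laplacian of $\bpat_f=\bpat+\pat f\wedge$ has purely
discrete spectrum when $f$ is a strongly tame holomorphic function on a
K\"ahler manifold with bounded geometry. We give an elementary proof. It
applies the Leibniz rule for contraction with a vector twice: to the high
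Fourier modes in a chart, and to $\pat f$ near infinity. The Laplacian is
never computed, and no elliptic estimate or theorem on Schr\"odinger
operators is used. The proof works on every Hermitian manifold and under a
weaker condition on the Hessian of $f$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{The spectral problem: its source in physics}\

Let $f$ be a holomorphic function on a complete noncompact K\"ahler manifold
$(M,g)$ of complex dimension $n$. Following \cite{Fan}, we call $(M,g,f)$ a
section-bundle system. Its Landau-Ginzburg quantum mechanics has the
supercharge and the Hamiltonian
$$
\bpat_f=\bpat+\pat f\wedge,\qquad
\Delta_f=\bpat_f\bpat_f^\dag+\bpat_f^\dag\bpat_f .
$$
The $tt^*$ geometry of Cecotti and Vafa \cite{CV} lives on the ground states
of $\Delta_f$ and presupposes a Hodge theory like that of a compact manifold.
This leads to the following question.

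\begin{prob}
Which growth conditions on $f$ force the spectrum of $\Delta_f$ to be discrete?
\end{prob}

\subsection{The spectral problem: known proofs}\

Klimek and Lesniewski \cite{KL} treated the flat case. The general answer is
the theorem on which the deformation theory of \cite{Fan} is built.

\begin{df}
$(M,g,f)$ is \emph{strongly tame} if $|\nabla f|^2-C|\nabla^2f|$ tends to
$+\infty$ at infinity for every $C>0$.
\end{df}

\begin{thm}[{\cite[Theorem 2.40]{Fan}}]\label{thm:Fan}
Let $(M,g,f)$ be strongly tame, with $(M,g)$ K\"ahler of bounded geometry.
Then the spectrum of $\Delta_f$ is purely discrete, and
$L^2(\Lambda^\bullet(M))$ has an orthonormal basis of eigenforms.
\end{thm}

The proofs known to us start from the expansion
\begin{equation}\label{eq:expansion}
\Delta_f=\Delta_{\bpat}+L_f+|\nabla f|^2,
\end{equation}
where $L_f$ is an endomorphism built from $\nabla^2f$. Fan applies the
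Weitzenb\"ock formula to $\Delta_\bpat$, then the discreteness criterion of
Kondrat'ev and Shubin \cite{KS}, and absorbs $L_f$ and the curvature by the
min-max principle; see also \cite{LW}. Dai and Yan \cite[Section 2]{DY},
working with the Witten Laplacian, keep the Weitzenb\"ock formula and replace
\cite{KS} by Rellich's theorem. The shortest route we know treats
$\bpat_f+\bpat_f^\dag$ as a strongly Callias-type operator, as in
\cite[Section 3]{BS}. It needs no curvature bound. Written out, it consists of
the derivation of \eqref{eq:expansion} from the K\"ahler formulas for $\bpat$
and $\bpat^\dag$, the resulting estimate at infinity, G\aa rding's inequality
on compact sets, and Rellich's theorem.

\subsection{Our proof by homotopy formulas}\

We use that $\bpat_f^2=0$, and do not regard $\Delta_f$ as a Schr\"odinger
operator. If $\varphi=\bpat_fT\varphi+T\bpat_f\varphi$, then
$$
\|\varphi\|^2=(T\varphi,\bpat_f^\dag\varphi)+(T\bpat_f\varphi,\varphi).
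$$
So a form of bounded energy is small if the homotopy $T$ is small. Small
homotopies come from the identity
\begin{equation}\label{eq:leibniz}
\alpha\wedge\iota_X\varphi+\iota_X(\alpha\wedge\varphi)=\alpha(X)\varphi
\end{equation}
for a $1$-form $\alpha$ and a vector $X$: when $\alpha$ is large, the equation
$\alpha(X)=1$ has a small solution. In a chart we take for $\alpha$ the symbol
of $\bpat$ at a high frequency. Near infinity we take $\alpha=\pat f$.

The only analytic inputs are Fourier series of smooth periodic functions and
basic Hilbert space theory. We need neither \eqref{eq:expansion} nor any
formula for $\bpat^\dag$. We need no G\aa rding inequality either, because
$\bpat$ has constant coefficients in holomorphic coordinates, whatever the
metric. The K\"ahler condition, completeness and bounded geometry therefore
play no role, and the same argument gives more than Theorem \ref{thm:Fan}.

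\begin{thm}\label{thm:main}
Let $f$ be a holomorphic function on a Hermitian manifold $(M,g)$ of complex
dimension $n$. Suppose that, at infinity,
\begin{equation}\label{eq:tame}
|\nabla f|\to\infty\qquad\text{and}\qquad
\frac{|\nabla^2f|^{n-1}}{|\nabla f|^{2n-1}}\to0 .
\end{equation}
Then the spectrum of the Friedrichs extension of $\Delta_f$ is purely
discrete, and $L^2(\Lambda^\bullet(M))$ has an orthonormal basis of eigenforms.
\end{thm}

Here $\nabla$ is the Chern connection, which is the Levi-Civita connection
when $g$ is K\"ahler. ``At infinity'' means that the point leaves every
compact set. On a connected complete manifold this says that its distance
from a base point tends to $\infty$.

\subsection{Relation to other work}\

\subsubsection{\underline{The homotopy at infinity}}
The operator $h$ of Lemma \ref{lm:homotopy} is not new. C. Li, S. Li and
K. Saito \cite[Section 2.2]{LLS} use it to compare cohomology with and without
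compact supports. Closest to our argument is the work of Fan and Wang
\cite[Section 3]{FW}, which extends \cite{FF}. They prove by the same pointwise
estimate that $h$ is bounded near infinity for well-tamed models. On Stein
manifolds they combine this with sheaf cohomology to obtain the Hodge
decomposition. What we add is that the decay of $h$ gives discreteness of the
whole spectrum directly.

\subsubsection{\underline{Compactness for complexes}}
Treating a compact set and its complement separately is the classical pattern
for such theorems. The frequency cut-off in Lemma \ref{lm:local} is that of
the usual proof of Rellich's theorem on a torus. The idea that compactness for
a complex does not depend on the metric appears in Picard \cite{Pi}. The
deduction of compactness from decompositions of forms is developed
systematically by Pauly and Schomburg \cite{PS}.

\section{Spectrum of the twisted Laplacian}

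\emph{In this section $(M,g)$ is any Hermitian manifold and $f$ is holomorphic.}

\subsection{Preliminaries from functional analysis}\

Let $\Omega_0(M)$ be the space of smooth compactly supported complex forms of
all degrees. We write $(\cdot,\cdot)$ and $\|\cdot\|$ for the $L^2$ product
and norm, and $\dag$ for formal adjoints. On $\Omega_0(M)$ put
$$
Q_f(\varphi)=\|\bpat_f\varphi\|^2+\|\bpat_f^\dag\varphi\|^2,\qquad
\|\varphi\|_f^2=\|\varphi\|^2+Q_f(\varphi).
$$
As in \cite{Fan}, $\Delta_f$ denotes the self-adjoint operator of the closure
of $Q_f$, that is, the Friedrichs extension. By definition, $\Omega_0(M)$ is
dense in its form domain for the norm $\|\cdot\|_f$.

\begin{df}
A \emph{null sequence} is a sequence $\varphi_k\in\Omega_0(M)$ which is bounded
for $\|\cdot\|_f$ and tends to $0$ weakly in $L^2$.
\end{df}

If $\varphi_k$ is a null sequence and $\chi$ is a smooth real function,
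constant outside a compact set, then $\chi\varphi_k$ is again a null sequence.
This follows from the Leibniz rule and its adjoint:
$$
\bpat_f(\chi\varphi)=\chi\bpat_f\varphi+\bpat\chi\wedge\varphi,\qquad
\bpat_f^\dag(\chi\varphi)=\chi\bpat_f^\dag\varphi-(\bpat\chi\wedge)^\dag\varphi .
$$
We use the following standard criterion.

\begin{lm}\label{lm:criterion}
If $\|\varphi_k\|\to0$ for every null sequence, then $\Delta_f$ has purely
discrete spectrum and an orthonormal basis of eigenforms.
\end{lm}

\begin{proof}
Let $G=(1+\Delta_f)^{-1}$, so that $\|G\psi\|_f^2=(\psi,G\psi)\le\|\psi\|^2$.
Given $\psi_k\to0$ weakly in $L^2$, choose $\varphi_k\in\Omega_0(M)$ with
$\|\varphi_k-G\psi_k\|_f\le1/k$. This is a null sequence, so
$\|G\psi_k\|\to0$. Hence $G$ is compact. It is also self-adjoint and
injective, and the spectral theorem for compact operators gives the conclusion.
\end{proof}

\subsection{Two homotopy formulas}\

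\subsubsection{\underline{High frequencies in a chart}}\

\begin{lm}\label{lm:local}
A null sequence tends to $0$ in $L^2(K)$ for every compact $K\subset M$.
\end{lm}

\begin{proof}
Around any point choose centered holomorphic coordinates
$z_j=x_{2j-1}+ix_{2j}$, scaled so that their range contains the cube
$U=[-\pi,\pi]^{2n}$. By compactness of $K$ and multiplication by cut-off
functions, it is enough to show that $\|\varphi_k\|\to0$ for a null sequence
supported in the interior of $U$. Since $\pat f$ is bounded on $U$, the forms
$\bpat\varphi_k$ and $\bpat^\dag\varphi_k$ are then bounded in $L^2$.

A smooth form supported in the interior of $U$ has a Fourier series
$\varphi=\sum_{\xi\in\Z^{2n}}e^{i\xi\cdot x}\hat\varphi(\xi)$, where the
$\hat\varphi(\xi)$ are forms with constant coefficients and decrease rapidly
in $\xi$. Put $\zeta_j=\xi_{2j-1}+i\xi_{2j}$ and
$$
\alpha_\xi=\frac i2\sum_j\zeta_j\,d\bar z_j,\qquad
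Y_\xi=\frac{2}{i|\xi|^2}\sum_j\bar\zeta_j\frac{\pat}{\pat\bar z_j}
\quad(\xi\ne0).
$$
Then $\bpat$ acts on $\hat\varphi(\xi)$ as $\alpha_\xi\wedge$, and
$\alpha_\xi(Y_\xi)=1$. For $R>0$ define smooth forms on $U$ by
$$
P\varphi=\sum_{|\xi|\le R}e^{i\xi\cdot x}\hat\varphi(\xi),\qquad
S\varphi=\sum_{|\xi|>R}e^{i\xi\cdot x}\iota_{Y_\xi}\hat\varphi(\xi).
$$
Applying \eqref{eq:leibniz} to each coefficient with $|\xi|>R$ gives
\begin{equation}\label{eq:local}
\varphi=\bpat S\varphi+S\bpat\varphi+P\varphi .
\end{equation}
On $U$ the $L^2$ norms of $g$ and of the Euclidean metric are equivalent. So
Parseval's identity gives $\|S\varphi\|_{L^2(U)}\le CR^{-1}\|\varphi\|$, with
$C$ independent of $R$ and $\varphi$. Now apply \eqref{eq:local} to
$\varphi_k$ and pair with $\varphi_k$, using the metric $g$. There is no
boundary term, since $\varphi_k$ vanishes near $\pat U$, and we get
$$
\|\varphi_k\|^2=(S\varphi_k,\bpat^\dag\varphi_k)+(S\bpat\varphi_k,\varphi_k)
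+(P\varphi_k,\varphi_k)\le\frac{C'}{R}+C'\|P\varphi_k\|_{L^2(U)},
$$
with $C'$ independent of $k$ and $R$. For fixed $R$, the finitely many
coefficients of $P\varphi_k$ tend to $0$ by weak convergence. Thus
$\limsup_k\|\varphi_k\|^2\le C'/R$, and $R$ is arbitrary.
\end{proof}

\subsubsection{\underline{Away from the critical set}}\

\begin{lm}[cf.\ \cite{LLS,FW}]\label{lm:homotopy}
Over the open set $\{\pat f\ne0\}$ there is a smooth bundle endomorphism $h$
of $\Lambda^\bullet(M)$ such that
\begin{equation}\label{eq:homotopy}
\bpat_fh+h\bpat_f=1,\qquad
|h|\le C_n\left(\frac1{|\nabla f|}
+\frac{|\nabla^2f|^{n-1}}{|\nabla f|^{2n-1}}\right).
\end{equation}
Here $|h|$ is the pointwise operator norm, and $C_n$ denotes constants
depending only on $n$.
\end{lm}

\begin{proof}
Let $Z$ be the $(1,0)$-vector field dual to $\pat f$ under the Hermitian
metric, and let $X=Z/|\pat f|^2$, so that $\pat f(X)=1$. Write
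$X=\sum_jX^j\pat/\pat z_j$ in holomorphic coordinates. Since $\bpat$
anticommutes with each $\iota_{\pat/\pat z_j}$, the identity
\eqref{eq:leibniz} gives
$$
\bpat_f\iota_X+\iota_X\bpat_f=1+N,\qquad
N=\sum_j\bpat X^j\wedge\iota_{\pat/\pat z_j}.
$$
The left side commutes with $\bpat_f$, because $\bpat_f^2=0$. The bundle maps
$N$ and $\iota_X$ both lower the holomorphic degree by one, so $N^{n+1}=0$ and
$N^n\iota_X=0$. Hence $1+N$ is invertible, its inverse commutes with
$\bpat_f$, and
$$
h=(1+N)^{-1}\iota_X=\sum_{j=0}^{n-1}(-N)^j\iota_X
$$
satisfies $\bpat_fh+h\bpat_f=1$.

We have $|\iota_X|\le C_n/|\nabla f|$. The connection is metric and
$\bpat X=\nabla^{0,1}X$, so the quotient rule gives $|N|\le C_nr$ with
$r=|\nabla^2f|/|\nabla f|^2$. The bound on $|h|$ follows from
$r^j\le1+r^{n-1}$ for $0\le j\le n-1$.
\end{proof}

\subsection{Tameness and discreteness of the spectrum}\

\begin{proof}[Proof of Theorem \ref{thm:main}]
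Let $\varphi_k$ be a null sequence. By Lemma \ref{lm:criterion} it suffices to
show that $\|\varphi_k\|\to0$. The critical set of $f$ is compact by
\eqref{eq:tame}. Fix a smooth real function $\chi$ which vanishes near this set
and equals $1$ outside a compact set. Then $\psi_k=\chi\varphi_k$ is a null
sequence, and $\|\varphi_k-\psi_k\|\to0$ by Lemma \ref{lm:local}. Put
$B=\sup_k\|\psi_k\|_f$. By Lemma \ref{lm:homotopy},
$$
\|\psi_k\|^2=(h\psi_k,\bpat_f^\dag\psi_k)+(\bpat_f\psi_k,h^\dag\psi_k)
\le2B\,\bigl\||h|\psi_k\bigr\| .
$$
Let $\epsilon>0$. By \eqref{eq:tame} and \eqref{eq:homotopy}, the set
$K=\{x\in\supp\chi:|h(x)|\ge\epsilon\}$ is compact. On $K$ the function $|h|$
is bounded, and $\psi_k\to0$ in $L^2(K)$ by Lemma \ref{lm:local}. Therefore
$\limsup_k\bigl\||h|\psi_k\bigr\|\le\epsilon B$. Since $\epsilon$ is
arbitrary, $\|\psi_k\|\to0$, and so $\|\varphi_k\|\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:Fan}]
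Strong tameness with $C=1$ shows that $|\nabla f|\to\infty$ and that
$|\nabla^2f|\le|\nabla f|^2$ outside a compact set. There the quotient in
\eqref{eq:tame} is at most $1/|\nabla f|$, so Theorem \ref{thm:main} applies.
\end{proof}

\begin{rem}
Forms of different total degree are orthogonal for $Q_f$, so the eigenforms
can be chosen of pure degree. On a complete manifold the choice of
self-adjoint extension is immaterial. Indeed, by Chernoff \cite{Ch}, every
power of a formally self-adjoint first order operator with smooth coefficients
and bounded principal symbol is then essentially self-adjoint on smooth
compactly supported sections, and $\Delta_f=(\bpat_f+\bpat_f^\dag)^2$. This
fact was not used above.
\end{rem}

\subsection{Examples beyond strong tameness}\

\begin{ex}
For $n=1$, condition \eqref{eq:tame} says only that $|\nabla f|\to\infty$.
On a Riemann surface no hypothesis on the Hessian is needed.
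\end{ex}

\begin{ex}
On $\C^2$ with the flat metric $|dz_j|=1$, let $W=z_1z_2+z_2^4$, which is
quasi-homogeneous with weights $(3/4,1/4)$. Then
$|\nabla W|^2=|z_2|^2+|z_1+4z_2^3|^2\to\infty$, and $|\nabla^2W|$ is comparable
to $1+|z_2|^2\le1+|\nabla W|^2$. Hence \eqref{eq:tame} holds and $\Delta_W$ has
purely discrete spectrum. On the curve $z_1=-4z_2^3$, however,
$|\pat^2W/\pat z_2^2|=12|\nabla W|^2$, so $W$ is not strongly tame.
\end{ex}

\end{document}
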